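\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\renewcommand{\O}{\mathcal O}
\newcommand{\kk}{\mathsf k}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Line bundles on del Pezzo surfaces]{A short proof of the Elagin--Lunts theorem on exceptional collections of line bundles}
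\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.\,Elagin and V.\,Lunts showed that on a del Pezzo surface over any field, numerically exceptional collections of line bundles of maximal length are standard augmentations, and hence are full and exceptional. We give a short proof, in which one application of the Hodge index theorem replaces the associated toric surface, the descent of the Picard group and the list of toric systems on Hirzebruch surfaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note is about collections of line bundles that generate the derived category of a surface. Fix an arbitrary field $\kk$, and write $\D^b(X)$ for the bounded derived category of coherent sheaves on a smooth projective $\kk$-variety $X$. A sequence $(\EE_1,\ldots,\EE_n)$ in $\D^b(X)$ is an \emph{exceptional collection} if
\begin{enumerate}
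\item $\Ext^*(\EE_i,\EE_i)=\kk$ for every $i$;
\item $\Ext^*(\EE_j,\EE_i)=0$ whenever $i<j$.
\end{enumerate}
It is \emph{full} if it generates $\D^b(X)$ as a triangulated category. Passing to the Euler form $\chi=\sum_s(-1)^s\dim\Ext^s$ gives weaker notions. The sequence is \emph{numerically exceptional} if $\chi(\EE_i,\EE_i)=1$ and $\chi(\EE_j,\EE_i)=0$ for $i<j$, and it has \emph{maximal length} if $n$ is the rank of $K_0(X)/\ker\chi$. A full exceptional collection has both of these properties.

Full exceptional collections were found on projective spaces by A.\,Beilinson~\cite{Be} and on rational surfaces by D.\,Orlov~\cite{Or}. Those on del Pezzo surfaces were described up to mutation by S.\,Kuleshov and D.\,Orlov~\cite{KO}. For collections of line bundles on surfaces, the basic tools come from L.\,Hille and M.\,Perling~\cite{HP}. They encode a collection by the cyclic sequence of its consecutive differences, called a \emph{toric system}, and they lift toric systems to the blow-up of a point by an operation called \emph{augmentation}. Whatever can be produced in this way from a full exceptional collection on $\P^2$ or on a Hirzebruch surface is a \emph{standard augmentation}, see Definition~\ref{def_standard}. On del Pezzo surfaces there is nothing else.

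\begin{theorem}[A.\,Elagin and V.\,Lunts, \cite{EL}; see Corollary~\ref{cor_main}]
\label{theorem_intro}
On a smooth del Pezzo surface over $\kk$, every numerically exceptional collection of line bundles of maximal length is a standard augmentation, and is full and exceptional. In particular, every full exceptional collection of line bundles on such a surface is a standard augmentation.
\end{theorem}

Augmentations on weak del Pezzo surfaces were later studied by A.\,Elagin, J.\,Xu and S.\,Zhang~\cite{EXZ}. J.\,Krah~\cite{Kr} extended the exceptionality and fullness assertions to the blow-up of the complex plane in nine very general points.

The proof in~\cite{EL} is an induction: one finds a term of square $-1$ in the toric system and contracts it. It draws on three earlier results about toric systems of maximal length.
\begin{enumerate}
\item[(i)] The squares of the terms are the self-intersections of the boundary curves of a smooth projective toric surface (Hille and Perling, \cite[Theorem 3.5]{HP}; C.\,Vial, \cite[Theorem 3.5]{Vi}, over any field). Together with the classification of minimal toric surfaces, this supplies the term of square $-1$. The same theorem is used in~\cite{EXZ}.
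\item[(ii)] The Picard group of a del Pezzo surface carrying such a system does not grow over $\bar\kk$ (Vial, \cite[Theorem 3.3]{Vi}). This identifies the surfaces at which the induction stops.
\item[(iii)] The toric systems on Hirzebruch surfaces are given by an explicit list (Hille and Perling, \cite[Proposition 5.2]{HP}). This identifies the systems at which the induction stops.
\end{enumerate}

We use none of the three. Their place is taken by Proposition~\ref{prop_key}, which is half a page of linear algebra. Suppose that a system of length $n\ge4$ has no term of square $-1$. A chain of $n-2$ terms with squares $\le-2$ would make the whole Picard lattice negative definite, so there are two non-adjacent terms with non-negative squares. By the Hodge index theorem they are proportional. This forces $n=4$, and the system has the shape $F,A,F,A'$ with $F^2=0$, which is the shape given by the projective bundle formula. Apart from this we need only textbook surface theory and the basic facts on derived categories listed in Section~\ref{section_exc}.

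The inductive scheme and the contraction step are those of~\cite{EL}, and the statements of Section~\ref{section_prelim} are known; we prove those that concern toric systems. The conclusion of Proposition~\ref{prop_key} can also be extracted from~(i). Our contribution is its direct proof, and the observation that it makes (ii) and (iii) unnecessary. Both halves of that proof have precedents. The negative definiteness of a chain is familiar from Hirzebruch--Jung strings. Using the signature to bound the length by four is an idea from the work of M.\,Perling~\cite{Pe} and A.\,Kuznetsov~\cite[Section 4]{Ku} on collections of arbitrary rank, where it comes after the construction of a fan. A related study of tridiagonal unimodular forms is in the appendix to~\cite{Vi}.

\section{Preliminaries}
\label{section_prelim}

\subsection{Generalities on surfaces}
\label{section_surfaces}

A \emph{surface} $X$ is smooth, projective and geometrically connected over $\kk$, and $\bar X$ is its base change to an algebraic closure $\bar\kk$. (For a connected $X$ with $\chi(\O_X)=1$ geometric connectedness is automatic, since $h^0(\O_X)$ divides $\chi(\O_X)$.) Divisors are taken up to linear equivalence, and $\equiv$ stands for numerical equivalence. We put $N(X)=(\Pic X/{\equiv})\otimes\R$ and $\rho(X)=\dim N(X)$. Our general reference is \cite[Chapter V]{Ha}.

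\subsubsection{Riemann--Roch formula}
Writing $\chi(D)$ for $\chi(\O_X(D))$, one has
$$\chi(D)=\chi(K_X-D)=\chi(\O_X)+\tfrac12D\cdot(D-K_X).$$
The Chern character maps $K_0(X)\otimes\Q$ onto $\Q\oplus((\Pic X/{\equiv})\otimes\Q)\oplus\Q$, and by Hirzebruch--Riemann--Roch the Euler form is pulled back from a non-degenerate form on the target. So maximal length means length $\rho(X)+2$.

\subsubsection{Hodge index theorem}
\label{section_hodge}
The intersection form on $N(X)$ has signature $(1,\rho(X)-1)$. Every plane in $N(X)$ therefore contains a vector of negative square. Consequently, \emph{two nonzero orthogonal vectors with non-negative squares are proportional, and their squares vanish}.

\subsubsection{Contractions}
\label{section_contr}
A \emph{$(-1)$-curve} is a curve $E\subset X$ with $\bar E\cong\P^1_{\bar\kk}$ and $E^2=-1$. By Castelnuovo's theorem, $E$ is the exceptional curve of the blow-up $p\colon X\to X'$ of a $\kk$-point on a surface $X'$. (The contraction is defined over $\kk$ because it is given by a large multiple of $H+(H\cdot E)E$, with $H$ ample on $X$.) The map $p^*$ is an isometry of $\Pic X'$ onto $E^\perp\subset\Pic X$, and $K_X=p^*K_{X'}+E$.

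\subsubsection{Del Pezzo and Hirzebruch surfaces}
\label{section_dp}
A \emph{Hirzebruch surface} is the projectivization of a rank two vector bundle on $\P^1_\kk$; such a bundle is always a sum of two line bundles. A surface $X$ is \emph{del Pezzo} if $-K_X$ is ample. In that case $\bar X$ is either $\P^1\times\P^1$, with $K_X^2=8$, or the blow-up of $\P^2$ in $9-K_X^2$ points \cite[Chapter IV]{Man}. In particular, $\chi(\O_X)=1$.

\subsection{Generalities on exceptional collections}
\label{section_exc}

We use the following formulas of Beilinson~\cite{Be} and Orlov~\cite{Or}, which hold over any field.
\begin{enumerate}
\item[(E1)] The collection $(\O,\O(1),\O(2))$ on $\P^2$ is full and exceptional.
\item[(E2)] Let $X\to\P^1$ be a Hirzebruch surface with fiber class $F$, and let $\MM$ be a line bundle of degree one on the fibers. Then $(\O_X,\O_X(F),\MM,\MM(F))$ is full and exceptional.
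\item[(E3)] Let $p\colon X\to X'$ be the blow-up of a $\kk$-point on a surface, with exceptional curve~$E$. If $(\EE_1,\ldots,\EE_m)$ is a full exceptional collection of vector bundles on $X'$, then $(\O_E(-1),p^*\EE_1,\ldots,p^*\EE_m)$ is full and exceptional.
\end{enumerate}

We also recall how a full collection is rotated (A.\,Bondal, \cite{Bo}).

\begin{lemma}
\label{lemma_shift}
If $(\EE_1,\ldots,\EE_n)$ is a full exceptional collection on a surface $X$, then so is $(\EE_2,\ldots,\EE_n,\EE_1(-K_X))$.
\end{lemma}
\begin{proof}
Serre duality gives $\Ext^s(\EE_1(-K_X),\GG)\cong\Ext^{2-s}(\GG,\EE_1)^*$ for all $\GG$, so the new collection is exceptional. The subcategory it generates is then admissible~\cite{Bo}, and it is enough to show that an object $\GG$ of its right orthogonal is zero. Being right orthogonal to $\EE_2,\ldots,\EE_n$, the object $\GG$ is a sum of shifts of $\EE_1$. But $\Ext^*(\GG,\EE_1)=0$ by the duality above, so $\GG=0$.
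\end{proof}

\subsection{Toric systems}

In a sequence $A_1,\ldots,A_n$ we read the indices modulo $n$, and call $i$ and $j$ \emph{adjacent} if $j=i\pm1$.

\begin{definition}[\cite{HP}]
A \emph{toric system} on a surface $X$ is a sequence $A_1,\ldots,A_n$ in $\Pic X$, where $n\ge3$, such that $\sum A_i=-K_X$ and, for $i\ne j$,
$$A_i\cdot A_j=\begin{cases}1&\text{if $i$ and $j$ are adjacent,}\\0&\text{otherwise.}\end{cases}$$
It has \emph{maximal length} if $n=\rho(X)+2$.
\end{definition}

Cyclic shifts of a toric system are toric systems. Intersecting $\sum A_j=-K_X$ with $A_i$ gives
\begin{equation}
\label{eq_adj}
-K_X\cdot A_i=A_i^2+2.
\end{equation}

\begin{proposition}[\cite{HP}]
\label{prop_ts}
Let $(\O_X(D_1),\ldots,\O_X(D_n))$ be numerically exceptional, with $n\ge3$, and put $D_{n+1}=D_1-K_X$. Then the differences $A_i=D_{i+1}-D_i$, $1\le i\le n$, form a toric system.
\end{proposition}
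\begin{proof}
The sum of the $A_i$ is $-K_X$. For $1\le a\le b\le n+1$ put $\chi_{a,b}=\chi(D_a-D_b)$. We have $\chi_{a,n+1}=\chi_{1,a}$, because $\chi(D)=\chi(K_X-D)$. So by hypothesis $\chi_{a,b}=1$ if $a=b$ or $(a,b)=(1,n+1)$, and $\chi_{a,b}=0$ otherwise. For $1\le i<j\le n$, Riemann--Roch gives
$$A_i\cdot A_j=\chi_{i,j+1}-\chi_{i,j}-\chi_{i+1,j+1}+\chi_{i+1,j}.$$
The right hand side is $1$ if $j=i+1$ or $(i,j)=(1,n)$, and $0$ otherwise.
\end{proof}

We refer to $A_1,\ldots,A_n$ as the toric system \emph{of the collection}. Up to a common twist, the collection is recovered as
$$(\O_X,\ \O_X(A_1),\ \O_X(A_1+A_2),\ \ldots,\ \O_X(A_1+\ldots+A_{n-1})).$$
A toric system is called \emph{full exceptional} if this collection is. By Lemma~\ref{lemma_shift}, the property is invariant under cyclic shifts.

\subsection{Augmentations}

Let $p\colon X\to X'$ be the blow-up of a $\kk$-point, with exceptional curve~$E$, and let $B_1,\ldots,B_m$ be a toric system on $X'$. An \emph{augmentation} of this system is obtained by inserting $E$ between two cyclically adjacent terms of $p^*B_1,\ldots,p^*B_m$ and subtracting $E$ from both. (If these are the last and the first terms, $E$ may be placed at either end.) Up to cyclic shifts of both sequences, the result is the toric system
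\begin{equation}
\label{eq_aug}
E,\ p^*B_1-E,\ p^*B_2,\ \ldots,\ p^*B_{m-1},\ p^*B_m-E.
\end{equation}

\begin{definition}[\cite{HP}, with the conventions of \cite{EL}]
\label{def_standard}
The \emph{standard augmentations} form the smallest class of toric systems that is closed under augmentation and contains the full exceptional systems on $\P^2$ and on the Hirzebruch surfaces. A collection of line bundles is a standard augmentation if its toric system is one.
\end{definition}

A cyclic shift of an augmentation is an augmentation of a cyclic shift, so this class is closed under cyclic shifts.

\begin{proposition}[\cite{HP}, \cite{EL}]
\label{prop_full}
Standard augmentations are full exceptional.
\end{proposition}
\begin{proof}
It suffices to show that (\ref{eq_aug}) is full exceptional if $B_1,\ldots,B_m$ is. Let $(\O_{X'},\LL_2,\ldots,\LL_m)$ be the collection of the latter system. The collection of (\ref{eq_aug}) is
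$$(\O_X,\O_X(E),p^*\LL_2,\ldots,p^*\LL_m),$$
while $(\O_E(-1),\O_X,p^*\LL_2,\ldots,p^*\LL_m)$ is full and exceptional by (E3). The exact sequence
$$0\to\O_X\to\O_X(E)\to\O_E(-1)\to0$$
shows that the two collections generate the same category, and that $\Ext^*(p^*\LL_j,\O_X(E))=0$ for $j\ge2$. The line bundle $\O_X(E)$ is exceptional because $\O_X$ is. Finally, $\Ext^*(\O_X(E),\O_X)=H^*(\O_X(-E))$ vanishes, since the restriction $H^*(\O_X)\to H^*(\O_E)$ is the identity of $\kk$.
\end{proof}

\section{Main results}

We prove Theorem~\ref{theorem_intro} in the language of toric systems.

\begin{theorem}
\label{theorem_main}
Let $X$ be a del Pezzo surface over $\kk$, and let $A_1,\ldots,A_n$ be a toric system on $X$ with $n=\rho(X)+2$. Then $A_1,\ldots,A_n$ is a standard augmentation.
\end{theorem}

\begin{corollary}
\label{cor_main}
Suppose that a collection of line bundles on a del Pezzo surface is numerically exceptional and has maximal length. Then it is a standard augmentation, and it is full and exceptional.
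\end{corollary}

The main step is the next proposition, which holds on every surface.

\begin{proposition}
\label{prop_key}
Let $A_1,\ldots,A_n$ be a toric system of maximal length on a surface $X$. After a cyclic shift, one of the following holds:
\begin{enumerate}
\item[(a)] $n=3$, $A_1\equiv A_2\equiv A_3$ and $K_X^2=9$;
\item[(b)] $n=4$, $A_1\equiv A_3$, $A_1^2=0$ and $K_X^2=8$;
\item[(c)] $n\ge4$ and $A_1^2=-1$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work in the space $N(X)$ of dimension $n-2$. Each $A_i$ is nonzero there, as $A_i\cdot A_{i+1}=1$. If $n=3$, then $N(X)$ is a line, and $A_1\cdot A_2=A_2\cdot A_3=A_3\cdot A_1=1$ gives~(a). So let $n\ge4$, and assume that no $A_i^2$ equals $-1$.

We claim that \emph{two distinct non-adjacent terms have non-negative squares}. If not, then after a cyclic shift all terms with non-negative square are among $A_{n-1},A_n$, and so $A_i^2\le-2$ for $1\le i\le n-2$. For every nonzero $x\in\R^{n-2}$ we get
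$$\Bigl(\sum_{i=1}^{n-2}x_iA_i\Bigr)^2\le-x_1^2-\sum_{i=1}^{n-3}(x_i-x_{i+1})^2-x_{n-2}^2<0.$$
Thus $A_1,\ldots,A_{n-2}$ is a basis of $N(X)$, and $N(X)$ is negative definite. This is impossible, because an ample class has positive square.

Let $A_i,A_j$ be two terms as in the claim. They are orthogonal, so the Hodge index theorem (Section~\ref{section_hodge}) gives $A_i^2=0$ and $A_j\equiv cA_i$ with $c\ne0$. Then $A_j\cdot A_{i\pm1}=c\ne0$. Hence $j$ is adjacent to both $i+1$ and $i-1$, and $c=1$. As $j\ne i$, this means that $j=i+2=i-2$ modulo $n$, that is, $n=4$.

Shift so that $i=1$ and $j=3$. In the plane $N(X)$ we have $A_1^\perp=\R A_1$, and this line contains $A_2-A_4$. Since $A_2\cdot A_4=0$, it follows that $(A_2+A_4)^2=(A_2-A_4)^2=0$. Therefore $K_X^2=(2A_1+A_2+A_4)^2=8$, and (b) holds.
\end{proof}

To pass from numerical classes to curves we use a classical lemma, cf.\ \cite[Chapter~IV]{Man} and~\cite{EL}.

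\begin{lemma}
\label{lemma_curve}
Let $D$ be a divisor class on a del Pezzo surface $X$.
\begin{enumerate}
\item If $D\equiv0$, then $D=0$.
\item If $D^2=K_X\cdot D=-1$, then $D$ is the class of a $(-1)$-curve, and contracting this curve gives a del Pezzo surface.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $\chi(D)=1$. Also $h^2(D)=h^0(K_X-D)=0$, because $K_X-D$ has negative degree with respect to the ample class $-K_X$. So $D$ is the class of an effective divisor~$E$. In case (1) its degree is zero, and $E=0$.

In case (2) its degree is one, so $\bar E$ is reduced and irreducible. By adjunction $\bar E$ has arithmetic genus zero, whence $\bar E\cong\P^1_{\bar\kk}$. Let $p\colon X\to X'$ contract $E$. Then $K_{X'}^2=K_X^2+1>0$. For an integral curve $C'\subset\bar X'$ with strict transform $C$, we have $-K_{X'}\cdot C'=(-K_X+E)\cdot C>0$. So $-K_{X'}$ is ample by the Nakai--Moishezon criterion.
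\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_main}]
We use induction on $n$. The assertion is invariant under cyclic shifts, so we may assume that one of the cases of Proposition~\ref{prop_key} holds. By Lemma~\ref{lemma_curve}(1), the numerical equivalences there are equalities in $\Pic X$. Recall that $H^0$ of a line bundle commutes with extension of the base field.

\emph{Case} (a). The system is $H,H,H$ with $3H=-K_X$. Since $K_X^2=9$, the surface $\bar X$ is a projective plane, on which $H$ is the class of a line. The map $X\to\P^2_\kk$ given by $|H|$ is an isomorphism over $\bar\kk$, hence over $\kk$. The system is full exceptional by (E1), so it is a standard augmentation.

\emph{Case} (b). The system is $F,A_2,F,A_4$, where $F^2=0$ and, by~(\ref{eq_adj}), $-K_X\cdot F=2$. Since $K_X^2=8$, the surface $\bar X$ is $\P^1\times\P^1$ or the blow-up of $\P^2$ in one point. On the first, the bidegree $(a,b)$ of $F$ satisfies $ab=0$ and $a+b=1$. On the second, write $F=aH-bR$, with $H$ the pull-back of a line and $R$ the exceptional curve; then $a^2=b^2$ and $3a-b=2$, so $a=b=1$. Either way $F$ is the fiber class of a ruling of $\bar X$.

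Hence $|F|$ defines a morphism $\pi\colon X\to\P^1_\kk$ which becomes this ruling over $\bar\kk$. The line bundle $\MM=\O_X(F+A_2)$ has degree one on the fibers. So $\pi_*\MM$ is a bundle of rank two and the natural map $X\to\P(\pi_*\MM)$ is an isomorphism, as one sees over $\bar\kk$. Thus $X$ is a Hirzebruch surface. The collection of our system is $(\O_X,\O_X(F),\MM,\MM(F))$. It is full and exceptional by (E2), so the system is a standard augmentation.

\emph{Case} (c). By (\ref{eq_adj}) and Lemma~\ref{lemma_curve}(2), $A_1$ is the class of a $(-1)$-curve $E$, and its contraction $p\colon X\to X'$ gives a del Pezzo surface with $\rho(X')=n-3$. The $n-1$ classes
$$A_2+E,\ A_3,\ \ldots,\ A_{n-1},\ A_n+E$$
are orthogonal to $E$, so they equal $p^*B_1,\ldots,p^*B_{n-1}$ for some $B_i\in\Pic X'$. Their sum is $-K_X+E=-p^*K_{X'}$. Products of distinct terms are the same as for $A_2,\ldots,A_n$, except that $A_2\cdot A_n=0$ is replaced by $(A_2+E)\cdot(A_n+E)=1$. So $B_1,\ldots,B_{n-1}$ is a toric system of maximal length on $X'$, and by induction it is a standard augmentation. The system $A_1,\ldots,A_n$ is its augmentation~(\ref{eq_aug}).
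\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
The collection has length $\rho(X)+2\ge3$, so Proposition~\ref{prop_ts} assigns to it a toric system of maximal length. Now apply Theorem~\ref{theorem_main} and Proposition~\ref{prop_full}.
\end{proof}

\begin{remark}
The proof exhibits $X$ as an iterated blow-up of $\P^2_\kk$ or of a Hirzebruch surface in $\kk$-points. So the equality $\Pic X=\Pic\bar X$, which was input (ii) of the original argument, is obtained here as a consequence.
\end{remark}

\end{document}
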